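# Two Ultracold Atoms in an Arbitrary Quasi-Two-Dimensional Confinement: The Smallest Possible Effective Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the shape of a quasi-two-dimensional (quasi-2D) confinement can suppress the transverse excitation of two atoms with a zero-range interaction. For every confinement potential and every nonresonant 3D scattering length, the 2D effective range satisfies $|R_s|>\sigma^2$, where $\sigma^2$ is the variance of the transverse ground state. The constant 1 is optimal, and is approached at weak coupling by explicit harmonic traps with a dimple. These traps improve on the box confinement studied by Yang, Du, Qi and Zhang by the best possible factor, 0.68, at equal $\sigma$, and by an unbounded factor at equal transverse gap. A simple $\mathrm{sech}^2$ well already improves on the box in both comparisons. We also derive the reported box-to-harmonic ratio 0.28 in closed form, and prove that it is an effect of size: at equal gap or equal $\sigma$, the box has a larger $|R_s|$ than the harmonic trap. Corresponding bounds hold for the transverse-excited-mode probability of the bound states.

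## I. Introduction

A tight confinement along one axis turns an ultracold gas into a simulator of 2D many-body physics. The transverse motion, however, is not fully frozen during a collision. Virtual transverse excitations give the 2D scattering amplitude an effective range $R_s$, and a dimer has a probability $P_{\rm ex}$ of lying outside the transverse ground mode [1–3]. Both effects limit the 2D contact model. For example, the effective range reduces the quantum anomaly of a Fermi gas [3].

A harmonic trap with oscillator length $\ell_z$ has $R_s=-\ell_z^2\ln2$ [3]. Yang, Du, Qi and Zhang [4] solved the problem numerically for a box of width $2\ell_z$. Away from resonances they found $R_s\approx-0.19\ell_z^2$, or 0.28 of the harmonic value, together with a smaller $P_{\rm ex}$. Later work has treated heteronuclear atoms in harmonic traps [5,6]. For a general potential, the only constraint known to us is the sign $R_s\le0$, which follows from causality [7]. This leads to the question:

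> *Among all transverse potentials, how small can the interaction-induced excitation be made, and which potentials do best?*

An answer must take two facts into account.

(A) Compressing any trap reduces $|R_s|$. Shapes must therefore be compared at a common physical size.

(B) An anharmonic trap couples the relative and center-of-mass (CoM) motions. Then $R_s$ depends on the 3D scattering length $a_{\rm 3D}$ and has resonances [4].

In this work we express $|R_s|$ as a maximum over trial functions of the two transverse coordinates. Trial functions that vanish when the atoms meet give bounds independent of $a_{\rm 3D}$, which removes difficulty (B). We then apply these bounds with three natural measures of size.

Section II defines the system, Sec. III states the results, and Sec. IV summarizes them. The proofs are in the appendixes. All of them are analytic.

## II. Two Atoms in a Quasi-2D Confinement

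We set $\hbar$ and the atomic mass to 1. After the in-plane CoM motion is removed, the Hamiltonian is

$$\hat H=-\nabla_{\boldsymbol\rho}^2+\sum_{j=1,2}\Big[-\tfrac12\partial_{z_j}^2+V(z_j)\Big]+4\pi a_{\rm 3D}\,\delta(\boldsymbol r)\,\partial_r(r\,\cdot),\tag{1}$$

where $\boldsymbol r=(\boldsymbol\rho,z_1-z_2)$. By a *confinement* we mean a piecewise continuous potential $V$ that is bounded below, on the line or between hard walls, with a ground state $\phi_1$ separated by a gap $\Delta>0$ from the rest of the spectrum. The transverse eigenstates and energies are $\phi_n$ and $E_n$. Sums over $n$ include any continuum.

Let $p=\phi_1^2$ and $F(z)=\int_{-\infty}^z p$. The size of the confinement can be measured by $\Delta$, or by either of

$$\sigma^2=\int z^2p\,dz-\Big(\int zp\,dz\Big)^2,\qquad w=\Big(\int p^2dz\Big)^{-1}.\tag{2}$$

The gap limits the Fermi energy of a quasi-2D gas, $\sigma$ is the rms thickness, and $w$ fixes the mean-field coupling $4\pi a_{\rm 3D}/w$.

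As in Ref. [4], the 2D scattering length and effective range are defined by the low-energy amplitude

$$f_{\rm 2D}(k)\approx\sqrt{\frac{\pi}{2k}}\,\frac{-e^{i\pi/4}}{i\pi/2-\gamma-\ln(ka_{\rm 2D}/2)-R_sk^2/2},\tag{3}$$

where $\gamma$ is Euler's constant. Statements about $R_s$ exclude the values of $a_{\rm 3D}$ at which threshold scattering is resonant or inelastic (Appendix A2). Values arbitrarily close to a resonance are allowed.

We write $R_s^0$ for the limit of $R_s$ as $a_{\rm 3D}\to0^-$. In this limit $a_{\rm 2D}/\sigma\to\infty$, so it is the limit in which a gas with $ka_{\rm 2D}\sim1$ becomes strictly two-dimensional.

For a bound state, $E_B$ is the binding energy and $P_{\rm ex}$ is the probability outside the mode $\phi_1(z_1)\phi_1(z_2)$. The 2D contact model requires [4]

$$|R_s|k^2\ll1,\qquad P_{\rm ex}\ll1,\qquad E_B\approx E_u\equiv4e^{-2\gamma}/a_{\rm 2D}^2.\tag{4}$$

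## III. Results

### A. Scattering parameter $R_s$

**Theorem 1 (lower bound).** *For every confinement and every nonresonant $a_{\rm 3D}$,*

$$-R_s\ \ge\ B[p]\equiv4\int\frac{F^2(1-F)^2}{p}\,dz\ >\ \sigma^2.\tag{5}$$

*In addition,*

$$B[p]\ge4\,\frac{\Gamma(5/3)^6}{\Gamma(10/3)^3}\,w^2>0.1009\,w^2.\tag{6}$$

To show that Eq. (5) cannot be improved, consider a harmonic trap of frequency $\delta$ with a dimple:

$$V_\delta=\frac{\delta^2z^2}{2}-\frac{3\delta}{2(1+z^2)}+\frac{3(5z^2-2)}{8(1+z^2)^2}.\tag{7}$$

Its ground state is $\phi_1\propto(1+z^2)^{-3/4}e^{-\delta z^2/2}$, with $E_1=-\delta$.

**Theorem 2 (optimal confinement).** *For $V_\delta$, as $\delta\to0$,*

$$|R_s^0|/\sigma^2\to1,\qquad \Delta|R_s^0|\to0.\tag{8}$$

*Hence, for each $a_{\rm 3D}<0$, the infimum over confinements of $|R_s|/\sigma^2$ is 1, and that of $\Delta|R_s|$ is 0.*

The first limit is approached slowly, since $\sigma^2$ grows only logarithmically. The second arises because the dimple holds most of the density while the wide outer trap sets the gap.

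A finite improvement needs no such separation of scales. The Pöschl–Teller well $V=-\ell^{-2}\,\mathrm{sech}^2(z/\ell)$ [8] has $\Delta=1/(2\ell^2)$ and $\sigma^2=\pi^2\ell^2/12$. For it we find

$$\frac{|R_s^0|}{\ell^2}=\frac{13}{12}-\frac\pi4\int_{-\infty}^{\infty}\frac{(\sqrt{1+K^2}-1)^2}{\sinh^2\pi K}\,dK<\frac{13}{12}.\tag{9}$$

The box of width $2\ell_z$ has $\Delta=3\pi^2/(8\ell_z^2)$, $\sigma^2=(1/3-2/\pi^2)\ell_z^2$ and $w=4\ell_z/3$.

**Theorem 3 (box).** *For the box,*

$$R_s^0=-\Big(\frac4{27}+\frac4{9\pi^2}\Big)\ell_z^2\approx-0.1932\,\ell_z^2.\tag{10}$$

*For every nonresonant $a_{\rm 3D}$,*

$$\Delta|R_s|\ge S\equiv\sum_{n\ge2}\frac1{n^2-2/3}=0.7089\ldots>\ln2.\tag{11}$$

Equation (10) gives the box-to-harmonic ratio $0.2787$, in agreement with Ref. [4]. Equation (11) gives $|R_s|>0.1915\,\ell_z^2$, so tuning $a_{\rm 3D}$ can lower the value (10) by less than 1%.

At equal $\ell_z$, however, the box has 3.70 times the gap of the harmonic trap and 0.26 times its variance. Table I removes this difference in size.

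**Table I.** The effective range at fixed thickness, fixed gap and fixed mean-field coupling.

| Confinement | $\lvert R_s\rvert/\sigma^2$ | $\Delta\lvert R_s\rvert$ | $\lvert R_s\rvert/w^2$ |
|---|---|---|---|
| Harmonic, any $a_{\rm 3D}$ [3] | 1.386 | 0.693 | 0.1103 |
| Box, $a_{\rm 3D}\to0^-$ | 1.478 | 0.715 | 0.1087 |
| Box, any $a_{\rm 3D}$ | $>1.465$ | $>0.708$ | $>0.1077$ |
| $\mathrm{sech}^2$ well, $a_{\rm 3D}\to0^-$ | $<1.318$ | $<0.542$ | $<0.121$ |
| $V_\delta$, $a_{\rm 3D}\to0^-$, then $\delta\to0$ | $\to1$ | $\to0$ | $\to\infty$ |
| Any confinement, any $a_{\rm 3D}$ | $>1$ | $>0$ | $>0.1009$ |

The lower bound extends to atoms with masses $m_1\le m_2$ in different confinements on the same interval. Let their ground-state densities be $p_1$ and $p_2$, and let $\bar\sigma^2$ be the variance of $\bar p=(m_2p_1+m_1p_2)/(m_1+m_2)$. Then

$$-R_s>\Big(\frac{m_1+m_2}{2m_2}\Big)^2\bar\sigma^2.\tag{12}$$

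For zero 3D effective range, this strengthens the sign condition stated in Ref. [5].

### B. Bound-state parameters $E_B$ and $P_{\rm ex}$

**Theorem 4 (bound states).**

*(i) Every bound state in every confinement satisfies*

$$\frac{P_{\rm ex}}{1-P_{\rm ex}}>\frac{\sigma^2E_B}{1+E_B/\Delta}.\tag{13}$$

*(ii) For $1/(2a_{\rm 3D})$ below the threshold $\alpha_1$ defined in Appendix A2, a range that includes all sufficiently small negative $a_{\rm 3D}$, the lowest bound state satisfies*

$$\frac{P_{\rm ex}}{1-P_{\rm ex}}\le\ln\frac{E_u}{E_B}\le|R_s|E_B.\tag{14}$$

*(iii) Let a box and a harmonic trap have equal $\Delta$ or equal $\sigma$. Every bound state in the box has a larger $P_{\rm ex}$ than the lowest harmonic-trap dimer with the same binding energy.*

By Eq. (14), the single number $|R_s|$ controls all three conditions (4). The traps $V_\delta$ therefore also attain the smallest possible value, 1, of $P_{\rm ex}/(\sigma^2E_B)$ in the limits $E_B\to0$ and then $\delta\to0$.

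### C. Conclusion

The answer to the question of Sec. I depends on what is held fixed. Relative to the weak-coupling box, $|R_s|$ behaves as follows.

- At equal rms thickness it can be reduced by a factor approaching $1/1.478\approx0.68$, and no further.
- At equal gap it can be reduced by an arbitrary factor. The $\mathrm{sech}^2$ well already gives a factor below 0.76.
- At equal mean-field coupling no confinement reduces it by more than 7.1%.

In the first two comparisons the box is worse than the harmonic trap at every interaction strength.

## IV. Summary

We have obtained the sharp bound $|R_s|>\sigma^2$ for arbitrary quasi-2D confinements, constructed traps that approach it, and derived matching bounds for the dimer. The numerical box result of Ref. [4] now has a closed form and a lower bound valid at all couplings.

Two constants remain undetermined. Our proof of optimality uses negative $a_{\rm 3D}$. At unitarity and for $a_{\rm 3D}>0$, we know only that the infimum of $|R_s|/\sigma^2$ lies between 1 and $2\ln2$. The best constant in the bound on $|R_s|/w^2$ lies between 0.1009 and 0.1087.

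## Appendix A: Calculation of the Effective Range

### 1. Summary of the main steps

**Step 1.** We write $-R_s$ as a positive quadratic form in the contact amplitude $\xi$, and find $\xi$ at weak coupling (A2).

**Step 2.** We turn this form into a maximum over trial functions, and obtain the lower bounds (A3).

**Step 3.** We bound the form from above for $V_\delta$ (A4), and evaluate it for the box and the $\mathrm{sech}^2$ well (A5, A6).

### 2. Sum rule and weak-coupling limit

Let $h=-\frac12\partial_z^2+V-E_1$ and $\epsilon_{mn}=E_m+E_n-2E_1$. A primed sum omits $(m,n)=(1,1)$, so that $\epsilon_{mn}\ge\Delta$ in it.

At energy $2E_1-s$, with $s>-\Delta$, an $s$-wave solution has the form

$$\Psi=c_{11}\phi_1(z_1)\phi_1(z_2)\psi(\rho)+{\sum}'c_{mn}\phi_m(z_1)\phi_n(z_2)K_0(\kappa_{mn}\rho).\tag{A1}$$

Here $\kappa_{mn}^2=s+\epsilon_{mn}$ and $c_{mn}=\int\xi\phi_m\phi_n\,dz$. The function $\psi$ is a free 2D wave with $\psi=-\ln\rho+\lambda+o(1)$ at small $\rho$.

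This solution has the source $2\pi\xi(z_1)\delta(z_1-z_2)\delta(\boldsymbol\rho)$. The interaction imposes $\Psi=\frac\xi2(1/r-1/a_{\rm 3D})+o(1)$ as $r\to0$. At $z_1=z_2$ this condition becomes

$$[A(s)-\alpha]\xi=\lambda c_{11}p,\qquad\alpha=\frac1{2a_{\rm 3D}},\tag{A2}$$

$$A(s)\xi=\lim_{\rho\to0}\Big[\frac{\xi}{2\rho}+c_{11}p\ln\rho-{\sum}'c_{mn}\phi_m\phi_nK_0(\kappa_{mn}\rho)\Big].\tag{A3}$$

This is the integral equation of Ref. [4] in another normalization. As usual for zero-range interactions, $A(s)$ is the self-adjoint operator defined by the quadratic form of Eq. (A3). Define also

$$Q_s[\xi]={\sum}'\frac{|c_{mn}|^2}{s+\epsilon_{mn}}.\tag{A4}$$

We need two estimates. Choose $U>0$ with $V-E_1\ge-U$.

*The form $Q_0$ is bounded on $L^2$.* We have $1/\epsilon_{mn}\le[1+(2U+1)/\Delta]/(\epsilon_{mn}+2U+1)$ and $h_1+h_2+2U+1\ge1-\frac12(\partial_1^2+\partial_2^2)$. A Fourier transform, with $\int\frac{dq}{2\pi}(1+q^2)^{-1}=\frac12$, then gives

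$$Q_0[\xi]\le\tfrac12\big[1+(2U+1)/\Delta\big]\,\|\xi\|^2.$$

It follows that $A(s)-A(0)$ is bounded, with

$$\langle\xi,[A(s)-A(0)]\xi\rangle=\tfrac12{\sum}'|c_{mn}|^2\ln(1+s/\epsilon_{mn}).\tag{A5}$$

*The operator $A(s)$ is bounded below.* For $s>0$ it differs by a bounded rank-one term from $\lim_{\rho\to0}[1/(2\rho)-\mathcal K_\rho]$, where

$$\mathcal K_\rho(z,z')=\int_0^\infty\frac{d\tau}{2\tau}\,e^{-s\tau-\rho^2/4\tau}\,[e^{-\tau h}(z,z')]^2.$$

The kernel of $e^{-\tau h}$ is at most $e^{U\tau}$ times the free heat kernel. At $s=2U$ this gives $\int\mathcal K_\rho\,dz'\le1/(2\rho)$, and hence $\mathcal K_\rho\le1/(2\rho)$ as an operator. Equation (A5) extends the lower bound to the other values of $s$.

We call $a_{\rm 3D}$ *nonresonant* if $\alpha$ is outside the spectrum of $A(0)$ restricted to the subspace $c_{11}=\langle p,\xi\rangle=0$. The bottom of that spectrum is $\alpha_1>-\infty$. For symmetric $V$, only even $\xi$ need be included.

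For nonresonant $a_{\rm 3D}$ and small $s$, Eq. (A2) has a unique real solution $\xi_s$ with $c_{11}=1$, and it is continuous in $s$. The symmetry of $A$ gives

$$\lambda(s')-\lambda(s)=\langle\xi_s,[A(s')-A(s)]\xi_{s'}\rangle,$$

so that

$$\lambda'(s)=\tfrac12Q_s[\xi_s].\tag{A6}$$

Equation (3) is equivalent to $\lambda(-k^2)=\ln a_{\rm 2D}+R_sk^2/2+\cdots$. Therefore

$$R_s=-Q_0[\xi_0].\tag{A7}$$

This is Bethe's effective-range integral [7,9], applied to the closed channels.

As $a_{\rm 3D}\to0^-$, we have $\alpha\to-\infty$ and $|\alpha|[A(0)-\alpha]^{-1}p\to p$ in $L^2$. Equation (A2) then gives $\xi_0\to wp$ and $\ln a_{\rm 2D}\to\infty$. Since $Q_0$ is bounded,

$$R_s^0=-Q_0[wp].\tag{A8}$$

In a harmonic trap the CoM separates, and $\xi\propto p$ at every coupling [1]. The relative-motion eigenfunctions at the origin give

$$Q_s^{\rm harm}=\sum_{j\ge1}\frac{C_j}{s+2j\Delta},\qquad C_j=4^{-j}\binom{2j}{j}.\tag{A9}$$

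Since $\sum_{j\ge1}C_j/j=2\ln2$, this reproduces the value of $R_s$ in Ref. [3].

### 3. Proof of Theorem 1 and Eq. (12)

Let $\langle\cdot\rangle$ denote the average with weight $p(z_1)p(z_2)$. For real $f(z_1,z_2)$, expand $f\phi_1\phi_1=\sum f_{mn}\phi_m\phi_n$. Integration by parts gives

$${\sum}'\epsilon_{mn}|f_{mn}|^2=\tfrac12\langle|\nabla f|^2\rangle.$$

If $c_{11}=1$, then also

$${\sum}'c_{mn}f_{mn}=\int\xi(z)p(z)f(z,z)\,dz-\langle f\rangle\equiv L[f].$$

The Cauchy–Schwarz inequality and its equality case yield

$$Q_0[\xi]=\sup_f\frac{L[f]^2}{\frac12\langle|\nabla f|^2\rangle}.\tag{A10}$$

*Trial function.* Take $f=\big|\int_{z_1}^{z_2}g(z)\,dz\big|$, where $g\ge0$ is bounded and compactly supported away from any walls. Since $f(z,z)=0$, the unknown $\xi$ drops out.

The probability that a point $z$ lies between the two atoms is $D=2F(1-F)$. Hence $\langle f\rangle=\int gD$, while $\frac12\langle|\nabla f|^2\rangle=\int g^2p$. Choosing $g=D/p$ on an increasing sequence of compact intervals gives

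$$Q_0[\xi]\ge\int\frac{D^2}{p}\,dz=B[p]\qquad\text{whenever }c_{11}=1.\tag{A11}$$

In particular, $B$ is finite.

*Comparison with $\sigma^2$.* In the variable $\ln[F/(1-F)]$, the inequality $B\ge\sigma^2$ is the Poincaré inequality for the logistic distribution, whose best constant is 4 [10]. We include a direct proof.

Put the origin at the median of $p$, and let $G=2F-1$. Then $G'=2p$ and $D=(1-G^2)/2$. Differentiation verifies that

$$\frac{D^2}{p}-z^2p=\frac1p\Big(D-\frac{zp}{G}\Big)^2+\frac{d}{dz}\frac{z^2D}{G}.\tag{A12}$$

The function $z^2D/G$ is continuous and has the sign of $z$. The last term therefore has a nonnegative integral over every interval containing 0. Thus $B\ge\int z^2p\,dz\ge\sigma^2$.

Equality would require $G(1-G^2)=zG'$, that is, $G=cz/\sqrt{1+c^2z^2}$ for some $c>0$. This distribution has infinite variance, contrary to $B<\infty$. Equation (5) follows.

*Comparison with $w$.* Hölder's inequality gives

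$$2^{2/3}\frac{\Gamma(5/3)^2}{\Gamma(10/3)}=\int D^{2/3}p\,dz\le\Big(\int\frac{D^2}p\,dz\Big)^{1/3}\Big(\int p^2dz\Big)^{2/3}.$$

Cubing both sides gives Eq. (6). ∎

*Unequal masses.* Let $\mu$ be the reduced mass and $u_j=\mu/m_j$, so that $u_1+u_2=1$ and $u_1\ge u_2$. The derivation of Eq. (A7) is unchanged, with $\epsilon_{mn}$ replaced by $2\mu\epsilon_{mn}$. The denominator in Eq. (A10) becomes $\langle u_1(\partial_1f)^2+u_2(\partial_2f)^2\rangle$. The same trial function gives

$$-R_s\ge\int\frac{D_{12}^2}{\bar p}\,dz,\qquad D_{12}=F_1(1-F_2)+F_2(1-F_1).$$

Now $F_1(1-F_1)+F_2(1-F_2)=D_{12}-(F_1-F_2)^2\le D_{12}$. For $\bar F=u_1F_1+u_2F_2$ it follows that

$$\bar F(1-\bar F)=u_1^2F_1(1-F_1)+u_2^2F_2(1-F_2)+u_1u_2D_{12}\le u_1D_{12}.$$

Hence $-R_s\ge B[\bar p]/(4u_1^2)>\bar\sigma^2/(4u_1^2)$, which is Eq. (12).

### 4. Proof of Theorem 2

We bound Eq. (A10) from above with a trial current, as in Thomson's principle of electrostatics.

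Here $p\propto(1+z^2)^{-3/2}e^{-\delta z^2}$ with $0<\delta\le1$. It is even and decreasing in $|z|$. By Eq. (A8) we take $\xi p=\nu\equiv wp^2$, which is a probability density.

Fix $\Lambda>1$, and let $P_\Lambda=\int_{-\Lambda}^\Lambda p\,dz$. Let $p_\Lambda$ equal $p/P_\Lambda$ on $[-\Lambda,\Lambda]$ and zero elsewhere, and set $p_*=(p+p_\Lambda)/2$. Write $F_\nu$ and $F_\Lambda$ for the cumulative distributions of $\nu$ and $p_\Lambda$. With $\theta$ the step function, define

$$\boldsymbol j=\Big([F_\Lambda-F_\nu](z_1)\,p_\Lambda(z_2),\ \ \nu(z_1)\,[F_\Lambda(z_2)-\theta(z_2-z_1)]\Big),$$

$$\boldsymbol j'=\Big([F-F_\Lambda](z_1)\,p_*(z_2),\ \ p_*(z_1)\,[F-F_\Lambda](z_2)\Big).$$

Their divergences are

$$-\nabla\cdot\boldsymbol j=\nu(z_1)\delta(z_1-z_2)-p_\Lambda(z_1)p_\Lambda(z_2),$$

$$-\nabla\cdot\boldsymbol j'=p_\Lambda(z_1)p_\Lambda(z_2)-p(z_1)p(z_2).$$

Thus $L[f]=\iint(\boldsymbol j+\boldsymbol j')\cdot\nabla f$ for smooth compactly supported $f$, and such $f$ suffice in Eq. (A10). With $\|\boldsymbol j\|^2=\iint|\boldsymbol j|^2/[p(z_1)p(z_2)]$, we obtain

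$$|R_s^0|\le2\,(\|\boldsymbol j\|+\|\boldsymbol j'\|)^2.\tag{A13}$$

*The first current is bounded.* For $|z|>\Lambda$ we have $|F_\Lambda-F_\nu|\le wp(z)$. The second component of $\boldsymbol j$ vanishes when $|z_2|>\max(\Lambda,|z_1|)$. Therefore

$$\|\boldsymbol j\|^2\le\frac1{P_\Lambda}\Big[\frac{2\Lambda}{p(\Lambda)}+w^2\Big]+2w^2\int(\Lambda+|z|)\Big[p^2+\frac{p^3}{p(\Lambda)}\Big]dz.$$

At fixed $\Lambda$, the right side is bounded uniformly in $\delta$.

*The second current gives $\sigma^2$.* For $|z|>\Lambda$,

$$|F-F_\Lambda|=\int_{|z|}^\infty p\,dy\le p(z)(1+z^2)^{3/2}\int_{|z|}^\infty\frac{dy}{(1+y^2)^{3/2}}\le\frac{1+z^2}{2|z|}\,p(z).$$

Also $\int p_*^2/p=(3+1/P_\Lambda)/4\le1/P_\Lambda$. It follows that

$$2\|\boldsymbol j'\|^2=4\int\frac{p_*^2}{p}\,dz\int\frac{(F-F_\Lambda)^2}{p}\,dz\le\frac1{P_\Lambda}\Big[\frac{8\Lambda}{p(\Lambda)}+(1+\Lambda^{-2})^2\sigma^2\Big].$$

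As $\delta\to0$, we have $\sigma^2\sim\frac12\ln(1/\delta)\to\infty$ and $P_\Lambda\to(1+\Lambda^{-2})^{-1/2}$. Equation (A13) gives

$$\limsup_{\delta\to0}|R_s^0|/\sigma^2\le(1+\Lambda^{-2})^{5/2}.$$

Since $\Lambda$ is arbitrary, this and Theorem 1 prove the first limit in Eq. (8).

The odd trial state $z|z|\phi_1$ gives $\Delta\le2\sigma^2/\int z^4p\,dz$, and $\int z^4p\,dz\sim1/(2\delta)$. Thus $\Delta\sigma^2=O(\delta\ln^2\delta)$, which proves the second limit.

Finally, fix $a_{\rm 3D}<0$ and replace $V_\delta(z)$ by $\ell^{-2}V_\delta(z/\ell)$. The dimensionless ratios depend on the coupling only through $a_{\rm 3D}/\ell$, which tends to $0^-$ as $\ell\to\infty$. This gives the two infima. ∎

### 5. Proof of Theorem 3

The box modes are $\phi_n=\ell_z^{-1/2}\sin n\vartheta$, with $\vartheta=\pi(z+\ell_z)/(2\ell_z)$. Their energies give

$$\epsilon_{nn}=\tfrac23\Delta(n^2-1),\qquad\epsilon_{n-1,n+1}=\tfrac23\Delta n^2.$$

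For $\xi=wp$, the only nonzero closed-channel coefficients are $c_{nn}=2/3$ and $c_{n\mp1,n\pm1}=-1/3$, with $n\ge2$. Therefore

$$\Delta|R_s^0|=\sum_{n\ge2}\Big[\frac{2}{3(n^2-1)}+\frac1{3n^2}\Big]=\frac16+\frac{\pi^2}{18},$$

which is Eq. (10).

For general $\xi$, the identity $\sin^2n\vartheta-\sin(n-1)\vartheta\,\sin(n+1)\vartheta=\sin^2\vartheta$ gives

$$c_{nn}-c_{n-1,n+1}=c_{11}=1\qquad(n\ge2).$$

By the Cauchy–Schwarz inequality, for $s\ge0$,

$$\frac{c_{nn}^2}{s+\epsilon_{nn}}+\frac{2c_{n-1,n+1}^2}{s+\epsilon_{n-1,n+1}}\ge\frac1{s+\epsilon_{nn}+\frac12(s+\epsilon_{n-1,n+1})}.$$

We sum over $n$ and drop the other channels, which contribute nonnegative terms:

$$\Delta\,Q_s^{\rm box}\ge\sum_{n\ge2}\frac1{n^2-2/3+3s/(2\Delta)}.\tag{A14}$$

At $s=0$ this is Eq. (11). The partial-fraction series of the cotangent gives

$$S=-\frac94-\frac\pi2\sqrt{\frac32}\,\cot\Big(\pi\sqrt{\tfrac23}\Big).\qquad∎$$

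### 6. Derivation of Eq. (9)

Set $\ell=1$. The single bound state is $\phi_1=\mathrm{sech}\,z/\sqrt2$, so $wp=\frac32\mathrm{sech}^2z$. The continuum states and their excitation energies are

$$\phi_k=\frac{e^{ikz}(\tanh z-ik)}{\sqrt{2\pi(1+k^2)}},\qquad E_k-E_1=\frac{1+k^2}2.$$

*One atom excited.* The Fourier transform of $\mathrm{sech}^3z$ gives

$$|c_{1k}|^2=\frac\pi{16}k^2(1+k^2)\,\mathrm{sech}^2\frac{\pi k}2.$$

These channels contribute $\frac\pi4\int k^2\mathrm{sech}^2(\pi k/2)\,dk=\frac13$ to $Q_0$.

*Both atoms excited.* Put $k=K+q$, $k'=K-q$, $b^2=1+K^2$ and $W=(1+k^2)(1+k'^2)$. The transforms of $\mathrm{sech}^2z$ and $\mathrm{sech}^4z$ give

$$c_{kk'}=\frac{3K}{2\sinh\pi K}\,\frac{q^2+b^2/3}{\sqrt W},\qquad\epsilon_{kk'}=q^2+b^2.$$

With $\beta=b^2/(9K^2)$,

$$\frac{(q^2+b^2/3)^2}{(q^2+b^2)W}=\frac{\beta}{q^2+b^2}+\frac{(1-\beta)q^2-\beta}{W}.$$

Using $\int dq/W=\pi/(2b^2)$ and $\int q^2dq/W=\pi/2$, the $q$ integral of this expression is $\frac\pi2-\pi(b-1)^2/(18K^2)$.

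Since $dk\,dk'=2\,dK\,dq$ and $\int K^2dK/\sinh^2\pi K=1/(3\pi)$, these channels contribute

$$\frac34-\frac\pi4\int\frac{(b-1)^2}{\sinh^2\pi K}\,dK.$$

Adding $\frac13$ gives Eq. (9).

## Appendix B: Calculations for the Bound States

### 1. Summary of the main steps

**Step 1.** We express $P_{\rm ex}$ through $Q_s$, and use the concavity of $\lambda(s)$ (B2).

**Step 2.** We compare the box bound (A14) with the harmonic formula (A9) at every binding energy (B3).

### 2. Proof of Theorem 4(i) and (ii)

A bound state has $s=E_B$ and $\psi=K_0(\sqrt s\rho)$ in Eq. (A1). If $c_{11}=0$, then $P_{\rm ex}=1$, and (i) and (iii) hold trivially. Otherwise set $c_{11}=1$. From $\int d^2\rho\,K_0(\kappa\rho)^2=\pi/\kappa^2$ we obtain

$$\frac{P_{\rm ex}}{1-P_{\rm ex}}=sQ_s[\xi].\tag{B1}$$

Since $\epsilon_{mn}\ge\Delta$, we have $Q_s\ge Q_0/(1+s/\Delta)$ term by term. The bound $Q_0[\xi]>\sigma^2$ of Appendix A3 holds for every $\xi$ with $c_{11}=1$. This proves (i).

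For $\alpha<\alpha_1$ and $s\ge0$, the operator $A(s)-\alpha$ is strictly positive on the subspace $c_{11}=0$. Equation (A2) is then the Euler equation of

$$\lambda(s)=\min_{c_{11}=1}\langle\xi,[A(s)-\alpha]\xi\rangle.$$

By Eq. (A5), each function in this minimum is increasing and concave in $s$. Hence so is $\lambda$.

The bound-state condition $\lambda(s)=-\ln(e^\gamma\sqrt s/2)$ therefore has exactly one solution. At that solution, $\ln(E_u/E_B)=2[\lambda(s)-\lambda(0)]$. Concavity gives

$$2s\lambda'(s)\le2[\lambda(s)-\lambda(0)]\le2s\lambda'(0).$$

By Eqs. (A6), (A7) and (B1), this is Eq. (14). ∎

### 3. Proof of Theorem 4(iii)

First take equal gaps. Put $t=E_B/\Delta$ and $x_n=\frac23(n^2-\frac23)$. By Eqs. (A9), (A14) and (B1), it suffices to prove

$$\frac23\sum_{n\ge2}\frac1{x_n+t}>\sum_{j\ge1}\frac{C_j}{2j+t}\qquad(t>0).\tag{B2}$$

We use the representation

$$\frac1{x+t}=\int_0^\infty\min\Big(1,\frac yx\Big)\frac{2t\,dy}{(y+t)^3}.$$

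Equation (B2) then follows if $M_b(y)>M_h(y)$ for all $y>0$, where

$$M_b=\frac23\sum_{n\ge2}\min\Big(1,\frac y{x_n}\Big),\qquad M_h=\sum_{j\ge1}C_j\min\Big(1,\frac y{2j}\Big).$$

Both functions vanish at 0. The function $M_b$ is concave, and $M_h$ is linear between consecutive even integers. It is therefore enough to check $y=2J$ for integers $J\ge1$.

Let $N$ be the largest $n\ge1$ with $x_n\le y$. Since $\sum_{n>N}(n^2-\frac14)^{-1}=1/(N+\frac12)$,

$$M_b(2J)+1>\frac23\Big(N+\frac12\Big)+\frac{2J}{N+\frac12}\ge4\sqrt{J/3}.\tag{B3}$$

For the harmonic sum, use $\sum_{j=0}^JC_j=(2J+1)C_J$ and $C_j/j\le2(C_{j-1}-C_j)$. These give

$$M_h(2J)+1\le(4J+1)C_J<2\sqrt{(4J+1)/\pi}.\tag{B4}$$

The last step holds because $(4J+1)C_J^2$ increases to its limit $4/\pi$. The right side of Eq. (B4) is at most $4\sqrt{J/3}$ when $J\ge3/[4(\pi-3)]$. This settles $J\ge6$.

For the remaining cases, use the exact value

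$$M_h(2J)=\sum_{j=1}^JC_j+J\Big(2\ln2-\sum_{j=1}^J\frac{C_j}j\Big).$$

For the box, use $M_b(2)=2S$, $M_b(4)=\frac23+4(S-\frac3{10})$, and Eq. (B3) for $J=3,4,5$:

| $J$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $M_b(2J)>$ | 1.417 | 2.302 | 3 | 3.618 | 4.163 |
| $M_h(2J)<$ | 1.387 | 2.273 | 2.972 | 3.567 | 4.093 |

This proves Eq. (B2).

Finally, $\Delta\sigma^2$ equals $\pi^2/8-3/4<1/2$ for the box and $1/2$ for the harmonic trap. At equal $\sigma$, the harmonic trap thus has the larger gap, which lowers $Q_s^{\rm harm}$ further. The comparison at equal thickness follows, for both $P_{\rm ex}$ and $|R_s|$. ∎
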